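\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sg}{\operatorname{Sing}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\tv}{{\tilde v}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{voi}[thm]{}

\begin{document}

\title[Equiresolution and liftings of a resolution]{Algorithmic equiresolution and liftings of the resolution of a fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14B05, 14B07, 14E15}
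\keywords{Resolution algorithm, equiresolution, equisingular deformation, basic object}

\begin{abstract}
Nobile proved that a family over a regular base is algorithmically equisolvable if and only if the resolution of each fiber, with all the auxiliary ideals used to compute it, spreads over the infinitesimal neighborhoods of that fiber. We ask whether it is enough that the sequence of blowing-ups lifts, as in Wahl's theory of plane curves. For families of ideals and Villamayor's algorithm, the answer is yes in relative dimension at most two and no in every higher dimension. We construct a functorial refinement of that algorithm, with smooth centers, for which the answer is yes in all dimensions. Liftings of the refined resolution are unique. For families with proper zero locus the criterion is valid over singular and non-reduced bases as well.
\end{abstract}

\maketitle

\section*{Introduction}

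In Wahl's theory \cite{Wa}, an infinitesimal deformation of a plane curve singularity is equisingular when the embedded resolution of the curve deforms with it. The definition involves only the blowing-ups and the multiplicities along their centers, and the deformed centers turn out to be unique.

In higher dimension one has to select a resolution first, and it is natural to let an algorithm do so. Encinas, Nobile and Villamayor \cite{ENV} developed this idea for reduced parameter spaces; see also \cite{BEV} and \cite[\S 6]{BM1}. Nobile treated artinian parameter spaces in \cite{N1} and \cite{N3}. In \cite[Theorem 6.10]{N2} he compared the two theories for Villamayor's algorithm (the V-algorithm). For a family of basic objects $(W\to T,I,b,E)$ with $T$ regular, he showed that four conditions are equivalent. Condition ($A$) asks that the algorithmic centers of the total space be smooth over $T$. Conditions ($F$) and ($C$) ask that the resolution functions, respectively the centers, restrict to those of the fibers. Condition ($E$) is imposed on the infinitesimal neighborhoods of the fibers.

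Unlike Wahl's condition, ($E$) is defined by running the recursion of the algorithm over an artinian ring. It requires that the coefficient ideals on all the nested hypersurfaces of maximal contact keep the orders they have on the fiber. It implies the following condition, which mentions none of these.

\begin{itemize}
\item[($L$)] The sequence of blowing-ups that resolves a fiber lifts to every infinitesimal neighborhood of that fiber.
\end{itemize}

For $b=1$, the case of ideals and embedded varieties, a lifting is just a choice of flat deformations of the successive centers, having normal crossings with the boundary and contained in the zero scheme of the controlled transform of $I$. The purpose of this paper is to replace ($E$) by ($L$) in Nobile's theorem. We prove the following.

\begin{enumerate}
\item For the V-algorithm and $b=1$, condition ($L$) is equivalent to ($A$) when the fibers of $W\to T$ have dimension at most two. In every higher dimension it is strictly weaker (Corollary \ref{C:two}, Theorem \ref{T:counter}).
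\item For the V-algorithm, any $b$ and any dimension, ($A$) is equivalent to the existence of equimultiple liftings along which finitely many divisorial valuations of the fiber also lift, with a prescribed lower bound on $I$ (Theorem \ref{T:V}).
\item For $b=1$ there is a functorial refinement of the V-algorithm, with smooth centers, for which ($A$), ($F$), ($C$) and ($L$) are equivalent in every dimension. Its liftings over artinian rings are unique (Theorem \ref{T:main}). We call it the R-algorithm.
\item For the R-algorithm, if $V(I)$ is proper over $T$, then ($L$) and ($C$) are equivalent for any $T$ of finite type over the base field (Theorem \ref{T:any}).
\end{enumerate}

The main result is (3). By (1), it cannot be obtained without changing the algorithm. We do not know whether it has an analogue for $b>1$.

The difficulty is that the V-algorithm uses rational multiplicities of coefficient ideals along exceptional divisors, and the blowing-ups need not reveal their fractional parts. We encode each such multiplicity in a monomial valuation. If the successive centers of this valuation are themselves blown up, then an estimate for derivations shows that the multiplicity is constant in every lifting. The R-algorithm inserts the blowing-ups needed to guarantee this. The idea of reading numerical invariants from sequences of blowing-ups is Hironaka's. Our valuations resemble the weighted centers of \cite{ATW} and \cite{Mc}, although we perform no weighted blowing-up. Logarithmic derivations and coefficient ideals formed with a single derivation are taken from Bierstone and Milman \cite{BM2}.

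Section \ref{S:AL} recalls the V-algorithm, in a form that allows for extra data. Section \ref{S:VA} introduces the valuations and proves the estimate. The R-algorithm is built in Section \ref{S:R}. The conditions on families are defined in Section \ref{S:FA}, and their equivalence is proved in Section \ref{S:IM}. Section \ref{S:V} returns to the V-algorithm, and Section \ref{S:IV} deals with arbitrary bases and embedded varieties.

\section{Algorithms}\label{S:AL}

\begin{voi}\label{V:conv}
Fields have characteristic zero. A \emph{variety} is a smooth equidimensional scheme of finite type over a field $k$. A \emph{marked ideal} is a pair $J=(I,b)$, with $b$ a positive integer, and $\sg J$ is the set where $I$ has order at least $b$. If a smooth center in $\sg J$ is blown up and $e$ is a local equation of the exceptional divisor, the \emph{controlled transform} of $J$ is $(e^{-b}I,b)$. Sums are defined by $(I,b)+(I',b')=(I^{b'}+I'^{\,b},bb')$. For an order function $u$ we put $u(J)=u(I)/b$. A lower bound for $u(J)$ and $u(J')$ is then a lower bound for $u(J+J')$, and $u(J+J')$ is the minimum of the two if $u$ is a valuation.

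A \emph{system} $(W;I_1,\dots,I_s;b;E)$ consists of a variety, marked ideals $(I_i,b)$, and an ordered set $E$ of smooth divisors with normal crossings, the \emph{boundary}. An ideal which vanishes on a component of $W$ is replaced there by the unit ideal. We use centers having normal crossings with $E$, each component of which is either contained in or disjoint from each $\sg(I_i,b)$. The exceptional divisor is added to $E$. The system is \emph{resolved} when all the sets $\sg(I_i,b)$ are empty. A \emph{basic object} is a system with $s=1$.

We use two standard results. The first is \emph{Hironaka's trick} (\cite[\S 21]{BEV}, \cite[6.1]{BM2}). Suppose that two marked ideals, on smooth subvarieties of $W$ of equal dimension, have the same singular locus after every sequence of permissible blowing-ups, products with a line and open restrictions. Then they have the same order at each point of that locus. The second is the resolution of a marked ideal which is a monomial in the boundary divisors, by repeatedly blowing up the maximum locus of a function $\Gamma$ (\cite[\S 20]{BEV}, \cite[1.7]{N2}). The value of $\Gamma$ at a point depends only on the ordered set of divisors through it and on their exponents divided by the mark. Its maximum locus is locally an intersection of divisors.
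\end{voi}

\begin{voi}\label{V:obj}
{\it Objects.} The marked ideals $(I_i,b)$, and the boundary divisors $H$ with the marked ideals $(I(H),1)$, will be called \emph{objects} of multiplicity one. An object \emph{passes through} the points of its singular locus.

In Section \ref{S:R} some steps will create further objects. Such an object has a smooth support $Y$, the marked ideal $(I(Y),1)$, and a positive integral multiplicity on each component of $Y$. For the moment we need only the following property. Suppose that each component of a center lies in $Y$ or misses $Y$. Then a component of $Y$ is replaced by its strict transform, with the same multiplicity, unless it is a component of the center. In that case it disappears or is replaced by a subvariety lying over it, with smaller multiplicity.
\end{voi}

\begin{voi}\label{V:tower}
{\it The invariant.} At each stage we define a sequence $\inv=(n_0,\nu_0,\dots,n_\ell,\nu_\ell)$ and closed sets
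$$W=S_0\supseteq S_0'\supseteq S_1\supseteq\dots\supseteq S'_\ell\supseteq S_{\ell+1}.$$
Let $\iota_j$ consist of the first $2j$ entries of $\inv$. An object created at some step is labeled by the value of $\inv$ at that step. The initial divisors have the empty label. A labeled object is \emph{$j$-new} if its label begins with the present $\iota_j$. Let $E_j$ be the set of $j$-new divisors. Let $O_0$ be the set of the $(I_i,b)$, and for $j\ge1$ let $O_j$ be the set of objects which are $(j-1)$-new and not $j$-new.

Near each point of $S_j$ there will be a smooth subvariety $Z_j$ of codimension $j$, transversal to $E_j$, with a marked ideal $G_j$. We start with $Z_0=W$ and $G_0=(0,1)$.

\smallskip
(a) Let $n_j$ be the maximum on $S_j$ of the sum of the multiplicities of the members of $O_j$ through a point, and $S_j'$ the set where it is attained. (If $n_0=0$ the system is resolved.) At the stage where $(\iota_j,n_j)$ first takes its value, define $J_j$ near $x\in S_j'$ as the sum of $G_j$ and the restrictions to $Z_j$ of the members of $O_j$ through $x$. At later stages take controlled transforms. Thus
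$$J_j=(M_jN_j,b_j),$$
where $N_j$ is the proper transform of the original ideal and $M_j$ is a monomial in divisors of $E_j$.

\smallskip
(b) Let $d_j$ be the maximum order of $N_j$ on $S'_j$, let $\nu_j=d_j/b_j$, and let $S_{j+1}$ be the set where the maximum is attained. If $\nu_j$ is $0$ or $\infty$, put $\ell=j$ and stop.

\smallskip
(c) Otherwise let $K=(\fk,c)$ be $(N_j,d_j)$ if $d_j\ge b_j$, and $(N_j,d_j)+(M_j,b_j-d_j)$ if $d_j<b_j$. At the stage where $\iota_{j+1}$ first takes its value, choose near $x\in S_{j+1}$ a derivation $\partial=\partial_{j+1}$ of $\cO_{Z_j}$ and $g\in N_j$ such that $\partial^{d_j}g$ is a unit. Put
$$x_{j+1}=\partial^{d_j-1}g,\quad Z_{j+1}=V(x_{j+1}),\quad \fk_i=\partial^{\le i}\fk,\quad G_{j+1}=\sum_{i<c}(\fk_i|_{Z_{j+1}},c-i).$$
Here $\partial^{\le i}\fk$ is generated by the $\partial^lf$ with $f\in\fk$, $l\le i$. At later stages take controlled transforms of $(x_{j+1},1)$ and $(\fk_i,c-i)$, and replace $\partial$ by $e\partial$, where $e$ is chosen among the local equations of the center.

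\smallskip
By the Leibniz rule, $(e\partial)^{\le i}(e^{-c}\fk)=\sum_{l\le i}e^{l-c}\partial^{\le l}\fk$. Hence the following relations persist:
\begin{equation}\label{E:rel}
\begin{gathered}
x_{j+1}\in\partial^{\le d_j-1}N_j,\qquad \fk_0+\dots+\fk_i=\partial^{\le i}\fk,\\
\partial x_{j+1}\text{ is a unit along }Z_{j+1},\qquad \partial\text{ preserves }I(H)\text{ for }H\in E_{j+1}.
\end{gathered}
\end{equation}
A choice of these local data will be called a \emph{tower}. We also write $x_j$ for an extension of $x_j$ to $W$.
\end{voi}

\begin{lem}\label{L:up}
Let $u$ be a valuation at a point of $Z_j$, monomial with positive weights in a regular system of parameters containing $x_{j+1}$. Put $w=u(x_{j+1})$, and let $\bar u$ be the monomial valuation on $Z_{j+1}$ with the remaining weights. If $\partial_{j+1}$ lowers $u$ by at most $w$ and $\bar u(G_{j+1})\ge w$, then $u(K)\ge w$.
\end{lem}

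\begin{proof}
Suppose that $f\in\fk$ has value $a<cw$. Let $X^i$ be the largest power of the initial form $X$ of $x_{j+1}$ which divides the initial form of $f$. Then $i<c$. On the graded ring, $\partial$ induces a derivation of degree $-w$ sending $X$ to a unit. Hence $\bar u(\partial^if|_{Z_{j+1}})=a-iw<(c-i)w$. By \eqref{E:rel}, this contradicts $\bar u(G_{j+1})\ge w$.
\end{proof}

\begin{pro}\label{P:std}
Suppose that every center lies in the set $S_{\ell+1}$ of its stage. Then locally $S_j=\sg G_j$ and $S'_j=\sg J_j$. These sets, the sequence $\inv$, the orders of $J_j$ on $S'_j$ and the exponents of $M_j$ divided by $b_j$ do not depend on the towers. The sequence $\inv$ does not increase lexicographically.
\end{pro}

\begin{proof}
This is the usual induction on $j$. Near a point of $S_j'$, the set $S_j'$ is the intersection of $S_j$ with the members of $O_j$ through that point. So each component of a center lies in or misses each member of $O_j$. By \ref{V:obj} the sum of multiplicities does not increase, and it equals $n_j$ exactly on the singular locus of the transform of $J_j$. The order of $N_j$ is constant along the center, so it does not increase either. Lemma \ref{L:up}, with all weights equal to one, gives $\sg G_{j+1}=\sg K$, and this is the set of points of $\sg J_j$ where $N_j$ has order $d_j$.

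These equalities also persist under the operations in Hironaka's trick. So, if the singular loci of the transforms of $G_j$ are independent of choices, then so are those of $J_j$ and the orders of $J_j$. The exponent of an exceptional divisor in $M_j$ is $b_j(\ord J_j-1)$, the order being taken along its center. Therefore the normalized exponents and orders of $M_j$ and $N_j$, and the singular loci of the transforms of $G_{j+1}$, are independent of choices.
\end{proof}

\begin{voi}\label{V:center}
{\it The V-center.} If $\nu_\ell=\infty$ put $C=S_{\ell+1}$, which is locally $Z_\ell$. If $\nu_\ell=0$, then $J_\ell$ is monomial near $S'_\ell$, and we let $C$ be the maximum locus of $\Gamma$. In both cases $C$ is locally the intersection of $Z_\ell$ with some divisors of $E_\ell$. A member of $O_0,\dots,O_\ell$ through a point of $C$ contains $C$ near that point. Hence $C$ has normal crossings with the boundary.

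For a basic object with no further objects, blowing up $C$ at each stage is the V-algorithm of \cite{BEV} and \cite[\S1]{N2}. The pairs $(\nu_j,n_{j+1})$ are the maxima of the successive $t$-functions of those papers.
\end{voi}

\section{The valuations attached to a blowing-up}\label{S:VA}

\begin{voi}\label{V:chart}
{\it Charts.} Let $v$ be a valuation with center $Y\subset W$, and put $F_a=\{f\in\cO_W:v(f)\ge a\}$. A \emph{chart} for $v$ at $y\in Y$ consists of functions $u_i$, whose differentials form a basis of $\Omega_W\otimes k(y)$, and weights $a_i\ge0$, such that each $F_a$ is generated near $y$ by the monomials of weight at least $a$.

The cotangent space is filtered by the subspaces $\langle du_i:a_i\ge a\rangle$. For $a>0$ these are the images of the $F_a$, so they do not depend on the chart. Functions $u'_i\in F_{a_i}$ whose differentials form a basis are again a chart. Indeed, their monomial ideals are contained in the $F_a$, and both are $I(Y)$-primary of the same colength. We obtain the following \emph{exchange principle}: functions $h_i\in F_{c_i}$, whose classes in degree $c_i$ of the graded cotangent space are independent, can be substituted for coordinates of the same weights.
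\end{voi}

\begin{voi}\label{V:val}
Blow up the V-center $C$. Let $\eta$ be a generic point of $C$, and let $1\le q<\ell$ be such that
$$w_q:=\ord_\eta J_q-1>0.$$
Take a tower at $\eta$ and keep the same letters for its transform. Work at the generic point $\xi$ of $Z_q\cap\{e=0\}$, where $x_1,\dots,x_q,e$ is a regular system of parameters. Let $v_q$ be the order along $e$ on $Z_q$. For $j=q-1,\dots,0$ let $v_j$ be the monomial valuation on $Z_j$ which gives $x_{j+1},\dots,x_q,e$ the weights $w_{j+1},\dots,w_q,1$, and put
\begin{equation}\label{E:w}
w_j=\big(v_j(M_j)+d_jw_{j+1}\big)/b_j .
\end{equation}
We call $v=v_0$ the \emph{valuation of level $q$ attached to $\eta$}.
\end{voi}

\begin{lem}\label{L:val}
We have $w_0\ge w_1\ge\dots\ge w_q$ and $v_j(J_j)\ge w_j$. For $i\le q$, the controlled transform $P$ of a member of $O_i$ through $\eta$ satisfies $v(P)\ge w_i$. If this member is a divisor, then $v_j(P)=w_i$ for all $j<i$. The numbers $w_j$ do not depend on the tower.
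\end{lem}

\begin{proof}
We have $v_q(J_q)=w_q$, and we use descending induction. The derivation $\partial_{j+1}$ preserves $(e)$, and $w_{j+1}$ is the largest of the other weights. So it lowers $v_j$ by at most $w_{j+1}$. By Lemma \ref{L:up}, $v_j(N_j)\ge d_jw_{j+1}$ and $v_j(M_j)\ge(b_j-d_j)w_{j+1}$. Hence $v_j(J_j)\ge w_j\ge w_{j+1}$.

Since $P|_{Z_i}$ is a summand of $J_i$ and $x_1,\dots,x_i$ have weight at least $w_i$, we get $v_j(P)\ge w_i$ for $j\le i$. A divisor in $O_i$ belongs to $E_{i-1}$, so it is transversal to $\{e=0\}$ in $Z_{i-1}$. Its equation therefore has a linear term in some $x_l$ with $l\ge i$, which gives equality. Divisors in $E_q$ other than $\{e=0\}$ miss $\xi$. So \eqref{E:w} involves only the numbers of Proposition \ref{P:std}.
\end{proof}

\begin{voi}\label{V:chain}
{\it The chain of $v$.} Blow up the center $Y_0$ of $v$ near its generic point, then the new center $Y_1$ of $v$, and so on. Let $\varepsilon_m$ be an equation of the exceptional divisor over $Y_m$, and put $\sigma_m=v(\varepsilon_0\cdots\varepsilon_{m-1})$. Each step subtracts the least positive weight from the other positive weights. Hence each of $w_1,\dots,w_q$ occurs among the $\sigma_m$. Moreover $Y_m$ is cut out by the functions $x_j/\varepsilon_0\cdots\varepsilon_{m-1}$ with $w_j>\sigma_m$, together with some of the transforms of $e,\varepsilon_0,\dots,\varepsilon_{m-1}$.

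The steps with $\sigma_m<w_1$ form the \emph{chain} of $v$. After them the center of $v$ is a \emph{stratum}, that is, a component of an intersection of boundary divisors. As the weights are rational, finitely many blowing-ups of strata then make the center a divisor. Note also:
\begin{equation}\label{E:perm}
\begin{gathered}
\text{if $v(I)\ge w_j$ and $\sigma_m<w_j$, then $Y_m$ lies in the zero set}\\
\text{of the controlled transform of $(I,1)$.}
\end{gathered}
\end{equation}
\end{voi}

\begin{voi}\label{V:lift}
{\it Lifted chains.} Let $A$ be an artinian local ring with residue field $k$. We shall often use this fact:
\begin{equation}\label{E:flat}
\begin{gathered}
\text{a map of $A$-modules with flat target is injective}\\
\text{if it is injective modulo $\fm_A$.}
\end{gathered}
\end{equation}
In particular, on a smooth $A$-scheme, membership in a power of the ideal of a smooth subscheme, or in an ideal generated by the monomials of weight at least $a$, can be tested at generic points.

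Suppose that $W$, the objects and $C$ have been lifted over $A$ near $\eta$, the lifting $\widetilde C$ being smooth and having normal crossings with the boundary. A \emph{tower over $A$} consists of data as in \ref{V:tower}, with $A$-linear derivations, which satisfy \eqref{E:rel} and reduce to a tower.

A \emph{lifted chain} for $v$ is a sequence of local rings $R_0\to\dots\to R_r$ at the successive centers of $v$. Here $R_0$ is the local ring at $\xi$ of the blowing-up of $\widetilde C$, and $R_{m+1}$ is a local ring of the blowing-up of an ideal $\fp_m\subset R_m$. During the chain of $v$, the ideal $\fp_m$ defines a flat lifting of $Y_m$ contained in the lifted boundary divisors through $Y_m$. Afterwards $\fp_m$ is generated by equations of some boundary divisors. In $R_r$ the center of $v$ is a boundary divisor $(f)$. Put
$$\tv(g)=v(f)\cdot\sup\{n: g\in f^nR_r\}.$$
An equation $h$ of a boundary divisor of any stage becomes a unit times a power of $f$. Hence $\tv(hg)=v(h)+\tv(g)$.

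The ideals $\fp_m$ are not assumed to be related to any tower. The next lemma shows that they are.
\end{voi}

\begin{lem}\label{L:key}
Take any tower over $A$ at $\eta$ whose controlled transform along $\widetilde C$ is defined as far as $J_q$. Take a lifted chain such that
\begin{equation}\label{E:hyp}
\tv(P)\ge w_i\ \text{ for the transform $P$ of each member of $O_i$ through $\eta$, }\ 0\le i\le q.
\end{equation}
Then $\tv$ is the monomial order function in $x_1,\dots,x_q,e$ with weights $w_1,\dots,w_q,1$, and the transform of $J_q$ has order at least $w_q$ along $e$.
\end{lem}

\begin{proof}
Replace the $R_m$ by their completions. We construct subrings $R_0=B_0\supset B_1\supset\dots\supset B_q$ with $B_{j-1}=B_j[[x_j]]$, such that each divisor of $E_j$ has an equation in $B_j$. Then $B_j$ is identified with the completed local ring of $Z_j$. With this identification we shall have $\tv(x_j)\ge w_j$ and $\tv(J_j)\ge w_j$. For $j=0$ the last inequality follows from \eqref{E:hyp}. Suppose that we have reached $j<q$, and put $w=w_{j+1}$.

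\smallskip
{\it Step 1. A derivation $\delta$ of $R_0$ over $A$ which kills $x_1,\dots,x_j$ and preserves $(e)$ lowers $\tv$ by at most $w$.}

Modulo $\fm_A$, the functions $x_1,\dots,x_j,e$ have independent differentials and $v(x_i)\ge w_i$. By a count of dimensions, for $a>w_j$ the part of weight at least $a$ of the cotangent space is spanned by those of these differentials which have weight at least $a$. So, by the exchange principle, the functions belong to a chart for $v$, and the description in \ref{V:chain} applies to them.

If $i\le j$ and $\sigma_m<w_i$, then $x_i/\varepsilon_0\cdots\varepsilon_{m-1}$ lies in $\fp_m$. Indeed, it lies in $R_m$ by induction on $m$, it has positive value, and $R_m/\fp_m\to R_r/(f)$ is injective by \eqref{E:flat}. By Nakayama's lemma, once $\sigma_m\ge w$ the ideal $\fp_m$ is generated by some of the strict transforms of
$$x_1,\dots,x_j,\ e,\ \varepsilon_0,\dots,\varepsilon_{m-1}.$$
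The same holds after the end of the chain.

Call a derivation of $R_m$ logarithmic if it preserves the principal ideals of all these strict transforms. If $\delta'$ is logarithmic, then $\varepsilon_m\delta'$ extends to a logarithmic derivation of $R_{m+1}$. If $\fp_m$ is generated by some of the strict transforms, then $\delta'$ itself extends in this way. Taking $m$ with $\sigma_m=w$, we conclude that $\varepsilon_0\cdots\varepsilon_{m-1}\delta$ extends to a derivation of $R_r$ which preserves $(f)$. This derivation does not lower $\tv$, and Step 1 follows.

\smallskip
{\it Step 2. The passage from $j$ to $j+1$.}

We have $\tv(M_j)=b_jw_j-d_jw$ by Lemma \ref{L:val} and \eqref{E:w}. So $\tv(N_j)\ge d_jw$ and, as $w_j\ge w$, also $\tv(K)\ge w$. Extend $\partial=\partial_{j+1}$ to $R_0=B_j[[x_1,\dots,x_j]]$ so that it kills $x_1,\dots,x_j$. Step 1 and \eqref{E:rel} give
$$\tv(x_{j+1})\ge w,\qquad \tv(\fk_i)\ge(c-i)w.$$
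In particular $Z_{j+1}$ passes through $\xi$, so $\partial x_{j+1}$ is a unit. Put $\delta=(\partial x_{j+1})^{-1}\partial$ and
$$\rho_{j+1}=\sum_{n\ge0}\frac{(-x_{j+1})^n}{n!}\,\delta^n:B_j\longrightarrow B_j.$$
By Taylor's formula, this is a ring homomorphism with kernel $(x_{j+1})$ onto $B_{j+1}:=\ker(\delta|_{B_j})$, and $B_j=B_{j+1}[[x_{j+1}]]$. It multiplies the equation of a divisor in $E_{j+1}$ by a unit. By Step 1 it does not lower $\tv$.

Restriction from $Z_j$ to $Z_{j+1}$ is now $\rho_{j+1}$, and restriction from $W$ is $\rho_{j+1}\cdots\rho_1$. So $G_{j+1}$ has value at least $w$, and by \eqref{E:hyp} so do the other summands of $J_{j+1}$.

\smallskip
{\it Step 3.} As in Step 1, $x_1,\dots,x_q,e$ reduce to coordinates in which $v$ is monomial. Let $F_a\subset R_0$ be generated by their monomials of weight at least $a$. The map $R_0/F_a\to R_r/\{\tv\ge a\}$ is defined, and it is injective by \eqref{E:flat}. So $\tv$ is the monomial order function. Since the weights decrease, it does not matter how the $x_j$ are extended to $W$. Finally, the ideal of $J_q$ lies in $F_{b_qw_q}$, and we set $x_1=\dots=x_q=0$.
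\end{proof}

\begin{cor}\label{C:can}
The valuation $v$ does not depend on the tower. Its center is smooth. At each point of the center, the functions $x_1,\dots,x_q,e$ of any tower are the coordinates of positive weight of a chart.
\end{cor}

\begin{proof}
Apply Lemma \ref{L:key} with $A=k$; Lemma \ref{L:val} gives \eqref{E:hyp}. Near any point of the closure of $\eta$, the center is then the projective bundle $Z_q\cap\{e=0\}$ over $C$.
\end{proof}

\begin{lem}\label{L:step}
Take a tower over $A$ at $\eta$. Assume that $\widetilde C$ lies in the members of $O_1,\dots,O_\ell$ through $\eta$, and that each member of $O_0$ through $\eta$ has the same order along $\widetilde C$ as its reduction has along $C$. Assume that every valuation attached to $\eta$ has a lifted chain satisfying \eqref{E:hyp}. Then, at $\eta$,
$$\widetilde C\subseteq Z_j\quad\text{and}\quad N_j\subseteq I(\widetilde C)^{d_j}\cO_{Z_j}\qquad(0\le j\le\ell).$$
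Consequently $\widetilde C$ is the intersection of $Z_\ell$ with the divisors of $E_\ell$ which contain $C$, and Lemma \ref{L:key} applies to all the lifted chains.
\end{lem}

\begin{proof}
We show by induction that $\widetilde C\subseteq Z_j$ and that $J_j$ has the same order along $\widetilde C$ as its reduction has along $C$. Dividing by $M_j$ then gives the assertion on $N_j$. The case $j=0$ is assumed. If the statement holds for $j<\ell$, then \eqref{E:rel} shows that $x_{j+1}$ vanishes on $\widetilde C$ and that $G_{j+1}$ has order at least one along it. Hence so does $J_{j+1}$.

Let $j+1<\ell$. If $\ord_\eta J_{j+1}=1$ we are done. Otherwise apply Lemma \ref{L:key} with $q=j+1$; the order along $\widetilde C$ equals the order of the pull-back along $e$, by \eqref{E:flat}. Let $j+1=\ell$. If $\nu_\ell=0$, then $J_\ell$ is a monomial and we are done. If $\nu_\ell=\infty$, then $\widetilde C=Z_\ell$ by flatness, so $N_\ell=0$.
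\end{proof}

\section{The R-algorithm}\label{S:R}

In this section $b=1$. We modify the V-algorithm so that it carries out the chain of every valuation attached to it.

\begin{voi}\label{V:R}
A valuation is \emph{pending} until its chain has been completed. Its \emph{support} is its present center, and its \emph{multiplicity} is the number of steps of the chain that remain. The valuations of one level attached to the components of one center have disjoint supports, and together they form one object in the sense of \ref{V:obj}. Objects are ordered by date, then by level.

The R-algorithm is defined by induction on $\dim W$. It proceeds in \emph{rounds}. At the start of a round, compute the V-center $C$, taking all objects into account.

\smallskip
(I) If no component of $C$ strictly contains the support of a pending valuation, blow up $C$. The valuations attached to its generic points become pending.

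\smallskip
(II) Otherwise consider the supports strictly contained in components of $C$. Keep those of largest codimension, and among them those belonging to the earliest object. Let $Y$ be their disjoint union. Form the system on $Y$, with empty boundary, whose ideals are the restrictions of the ideals of all the boundary divisors and of all the objects made of pending valuations. Apply the R-algorithm to this system, blowing up its centers in $W$. Then blow up the strict transform of $Y$. No valuation of $W$ becomes pending in this round.

\smallskip
The centers in (II) lie in the strict transform of $C$, hence in $S_{\ell+1}$, and $\inv$ does not change. On the strict transform of $Y$, the controlled transform of the ideal of a divisor or support defines the intersection with its strict transform. So each component of each center in (II), including the last, lies in or misses each support and each divisor present at the start of the round. The divisors created during the round are transversal to $Y$. Hence all these centers have normal crossings with the boundary.

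By the choice of $Y$, no component of a center, in either type of round, strictly contains a support. So the only blowing-ups which affect the generic point of a support are the steps of its chain. It remains to see that supports stay smooth. For $0\le j\le\ell$, a \emph{$j$-chart} is a chart in which the divisors of $E_j$, and the subvariety $Z_j$ of some tower, are coordinate subspaces.
\end{voi}

\begin{lem}\label{L:charts}
A $j$-new pending valuation $v$ has a $j$-chart at every point of its support lying in $S_j$. At such a point, a center through it is a coordinate subspace in some $j$-chart. In particular (take $j=0$), all supports are smooth.
\end{lem}

\begin{proof}
Consider first the stage where $v$, of level $q$, is created. If $j\ge q$, use $x_1,\dots,x_j$ and the equations of $E_j$. If $j<q$, start from a chart containing $x_1,\dots,x_q$ and the equations of $E_q$. We must bring in the divisors of $O_i$ for $j<i\le q$, which have value $w_i$, while keeping $x_1,\dots,x_j$ and $E_q$. Fix one of these values $a$, and let $i>j$ be least with $w_i=a$. The divisors of value $a$ in question belong to $E_{i-1}$. The part of the cotangent space of weight greater than $a$ is spanned by some of $dx_1,\dots,dx_{i-1},de$. Since $Z_{i-1}$ is transversal to $E_{i-1}$, the exchange principle applies.

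The blowing-up of a coordinate subspace contained in $Z_j$ turns a $j$-chart into $j$-charts: one divides by a coordinate of least weight among those defining the center. So it suffices to deduce the second assertion from the first. Let $D$ be a center through a point $y$ of the support.

Suppose that $D$ lies in the support near $y$. Then the coordinates of positive weight and those defining $Z_j$ vanish on $D$. Since $D$ has normal crossings with $E_j$, we can make it a coordinate subspace by changing only coordinates of weight zero which define neither $Z_j$ nor a divisor of $E_j$. This covers rounds of type (II), and members of $O_1,\dots,O_\ell$.

There remains the case where $D=C$ and $v$ is $\ell$-new. In an $\ell$-chart we have $C=V(u_i:i\in\Lambda)$ for some set $\Lambda$. Let $h_1,\dots,h_p$ be the coordinates of a $j$-chart which define $Z_j$ and the divisors of $E_j$ containing $C$. They are independent in the graded cotangent space, and they vanish on $C$. So they can be exchanged for some of the $u_i$ with $i\in\Lambda$. The other divisors of $E_j$ through $y$ belong to $E_\ell$, and are defined by coordinates $u_i$ with $i\notin\Lambda$. This is the required chart.
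\end{proof}

\begin{pro}\label{P:R}
The R-algorithm resolves every system with $b=1$ in finitely many steps, and at the end no valuation is pending. It commutes with extensions of the base field and, up to deleting empty blowing-ups, with smooth morphisms.
\end{pro}

\begin{proof}
We have $\ell\le\dim W$, and the denominator of $\nu_j$ is bounded while $(\iota_j,n_j)$ is constant. So in an infinite run $\inv$ would be constant from some stage on. A valuation created after that stage has a support of codimension $q+1\le\ell$ inside an exceptional divisor transversal to $Z_\ell$. The generic point of this support is not in $S_\ell$, so it lies in no later V-center. Hence each round of type (II) lowers the multiplicity of one of the finitely many older valuations. Eventually all rounds are of type (I). Then $S_{\ell+1}$ becomes empty, in one step if $\nu_\ell=\infty$ and by the monomial algorithm if $\nu_\ell=0$. This is a contradiction.

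For each valuation we have $v(I_i)\ge w_0\ge w_1$ for some $i$. By \eqref{E:perm}, its support lies in the zero set of the transform of $I_i$ as long as it is pending. So none is pending at the end.

Towers and charts pull back under smooth morphisms and field extensions. If the V-center meets the image of a smooth morphism, then all the maxima in \ref{V:tower} are attained on that image. The sets $O_j$ and $E_j$ depend only on the labels and on $\inv$, so they also correspond. The choices in (I) and (II) depend only on local inclusions, codimensions and the order of the objects. By induction on the dimension of $W$ and the number of rounds, each round pulls back either to empty blowing-ups or to the next round of the pulled-back system.
\end{proof}

\section{Families and condition ($L$)}\label{S:FA}

\begin{voi}\label{V:fam}
Let $T$ be a scheme of finite type over $k$. A \emph{family of systems} is given by a smooth morphism $W\to T$ of pure relative dimension, marked ideals $(I_i,b)$ which vanish on no component of a fiber, and a boundary with normal crossings relative to $T$.

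A \emph{$T$-sequence} is a sequence of blowing-ups in which each center $D$ is smooth over $T$, has normal crossings with the boundary relative to $T$, and satisfies $I_i\subseteq I(D)^b$ near those of its points where $I_i$ has order at least $b$ on the fiber. Over these components of $D$ we take the controlled transform of $I_i$. Such sequences commute with base change.

For $t\in T$ put $T_n=\Spec(\cO_{T,t}/\fm_t^{n+1})$. A \emph{lifting} over $T_n$ is a $T_n$-sequence which induces the algorithmic resolution of the fiber at $t$.
\end{voi}

\begin{Def}\label{D:cond}
Fix one of the two algorithms.
\begin{itemize}
\item[($L$)] For every $t$ and $n$ there is a lifting over $T_n$.
\item[($C$)] Some $T$-sequence induces the algorithmic resolution of every fiber, after empty blowing-ups are deleted.
\end{itemize}
If $T$ is a variety, the total space is itself a system, and we can also consider:
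\begin{itemize}
\item[($A$)] The algorithmic centers of the total space are smooth over $T$. If $b>1$ we add, as in \cite{N2}, that at every stage the singular locus of the total space meets each fiber in the singular locus of that fiber.
\item[($F$)] The algorithmic resolution of the total space is a $T$-sequence as in ($C$). Each step has the same value of $\inv$ on the total space and on every fiber met by its center.
\end{itemize}
\end{Def}

Clearly $(F)\Rightarrow(C)\Rightarrow(L)$. In ($L$) no compatibility between the liftings is required. We have worded ($C$) so that it makes sense for any $T$. The definition of ($A$) in \cite{N2} also asks that the centers map onto $T$. We omit this, since it cannot be tested near one fiber at a time; it is automatic if $T$ is connected and the centers are proper over $T$.

\begin{voi}\label{V:adapted}
{\it Adapted sequences.} Fix $t\in T$ and use the R-algorithm. We work with germs along the fiber at $t$; that is, we restrict all structure sheaves to that fiber. By Krull's intersection theorem, an inclusion between germs of ideals holds if it holds over every $T_n$.

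Consider a germ of $T$-sequence inducing the first rounds of the resolution of the fiber. Towers over $T$ are formed as in \ref{V:tower}, at the stages and with the numbers given by the fiber, using $\cO_T$-linear derivations. We call the sequence \emph{adapted} if each round satisfies the conditions below, where $C$ and $Y$ refer to the fiber.

\smallskip
(a) At each point of $C$, the intersection $\cC$ of $Z_\ell$ with the divisors of $E_\ell$ containing $C$ is the same for all towers over $T$. It lies in the members of $O_1,\dots,O_\ell$ through the point, and $N_j\subseteq I(\cC)^{d_j}\cO_{Z_j}$ for all $j\le\ell$.

\smallskip
(b) In a round of type (I) the center is $\cC$. For each valuation $v$ created, the ideals $F_a$ generated by the monomials in $x_1,\dots,x_q,e$ of weight at least $a$ are the same for all towers over $T$. Each boundary equation $h$ lies in $F_{v(h)}$.

\smallskip
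(c) In a round of type (II), let $\cY$ be the support over $T$ which lifts $Y$. Each of its components lies in the divisors and supports whose fibers contain its fiber. The round consists of a complete adapted sequence for the resulting family of systems on $\cY$, followed by the blowing-up of the strict transform of $\cY$.

\smallskip
The definition is recursive. By (a), the towers can be transformed. By (b), each new valuation has charts over $T$, and so a support smooth over $T$. The proof of Lemma \ref{L:charts} applies to these charts, with $\Omega_{W/T}$ in place of $\Omega_W$: it uses only the inclusions listed in (a)--(c) and linear independence, which is checked on the fiber. (The exchange principle holds over $T$ because $\cO_W/F_a$ is flat.) The transformed ideals $F_a$ are determined by the same order function at the generic point, so they do not depend on the chart. Finally, a support strictly contained in $C$ belongs to an $\ell$-new valuation. In (c), therefore, $\cY$ and $\cC$ are coordinate subspaces of one $\ell$-chart, and $\cY\subset\cC$.
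\end{voi}

\section{The implications involving condition ($L$)}\label{S:IM}

In this section $b=1$ and the algorithm is the R-algorithm. In a lifting, $\widetilde D$ denotes the lifted component corresponding to a component $D$ of a center.

\begin{lem}\label{L:inc}
In a lifting, let $D$ be a component of a center. Let $P$ be a component of a later center whose image strictly contains $D$. Then a function near the generic point of $D$, whose pull-back vanishes on $\widetilde P$, vanishes on $\widetilde D$.
\end{lem}

\begin{proof}
The inverse image $Q$ of $\widetilde D$ in $\widetilde P$ is locally defined by one equation, which is nonzero on $P$. So $Q$ is flat over $T_n$. It has a point over the generic point of $D$, and the corresponding map of local rings $\cO_{\widetilde D}\to\cO_Q$ is injective by \eqref{E:flat}.
\end{proof}

\begin{pro}\label{P:L}
Let $T$ be arbitrary, and suppose that at $t$ there is a lifting over every $T_n$. Then there is a complete adapted sequence at $t$, and every lifting over $T_n$ is its reduction.
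\end{pro}

\begin{proof}
We use induction on the relative dimension, and then on the number of rounds.

By \ref{V:R} and Proposition \ref{P:R}, the resolution of the fiber carries out the chain of each valuation $v$. A later center containing the center of $v$ is a stratum there, since it has normal crossings with the boundary. So a lifting determines a lifted chain for $v$, if after the last step we go on blowing up strata. At the end of a lifting all the $I_i$ are unit ideals, by Nakayama's lemma. Thus their total transforms are monomials with the same exponents as on the fiber. Consequently:
\begin{equation}\label{E:mono}
\begin{gathered}
\tv(I_i)=v(I_i),\ \text{and $I_i$ has the same order along each}\\
\text{lifted center as it has on the fiber.}
\end{gathered}
\end{equation}

Assume that some adapted rounds have been constructed and that every lifting begins with their reduction. Assume also that, for each pending $v$ and each lifting, $\tv$ is the monomial order function of the charts over $T_n$. The strict transform of the support $Y'$ of $v$ is a component of a later center. At its generic point the lifted component has the ideal $\{\tv>0\}$, so it coincides there with the reduction of the support $\cY'$ over $T$. Lemma \ref{L:inc}, applied at the successive stages, now gives:
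\begin{equation}\label{E:inc}
\begin{gathered}
\text{if a component $D$ of a center lies in the strict transform of $Y'$,}\\
\text{then the controlled transform of $I(\cY')$ vanishes on $\widetilde D$ .}
\end{gathered}
\end{equation}
We use this only where all the intervening centers lie in the transforms of $Y'$.

\smallskip
{\it Condition (a).} Let $\eta$ be a generic point of the next V-center $C$, and consider the first center containing $\eta$. Until then nothing changes near $\eta$, so $\inv$ cannot drop. The V-center of that round contains $\eta$, hence it coincides with $C$ near $\eta$. The round is of type (I), since the centers of type (II) are nowhere dense in the V-center. A lifting therefore provides $\widetilde C$ near $\eta$, and lifted chains for the valuations attached to $\eta$.

We check the hypotheses of Lemma \ref{L:step}. For members of $O_0$ they follow from \eqref{E:mono} and Lemma \ref{L:val}. For divisors they follow from the normal crossings and Lemma \ref{L:val}. Let $Y'$ be a support through $\eta$ belonging to $O_i$. It contains $C$ near $\eta$, so $\widetilde C\subseteq\cY'$ by \eqref{E:inc}. If $v$ has level $q\ge i$, then by Lemma \ref{L:val} and \eqref{E:perm} the steps of its chain with $\sigma_m<w_i$ have their centers in the transforms of $Y'$. By \eqref{E:inc}, the transform of $I(\cY')$ becomes divisible by the product of the corresponding $\varepsilon_m$, which has value $w_i$. This is \eqref{E:hyp}.

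Lemma \ref{L:step} gives (a) at $\eta$ over every $T_n$, with $\cC$ reducing to $\widetilde C$. By \eqref{E:flat} and Krull's theorem, (a) holds over $T$ at all points of $C$. In the same way, the $I_i$ which vanish on a component of $C$ vanish on the corresponding component of $\cC$.

\smallskip
{\it Rounds of type (I).} We have just seen that the lifted center is the reduction of $\cC$. For a new valuation, Lemma \ref{L:step} shows that over $T_n$ we have $F_a=\{\tv\ge a\}$ for every tower. Since $\tv(h)=v(h)$ for boundary equations, we get (b), and also the inductive assumption on $\tv$.

\smallskip
{\it Rounds of type (II).} The last center of the lifted round agrees generically with the reduction of $\cY$. By \eqref{E:inc} and the normal crossings, its components lie in the supports and divisors which contain them on the fiber. This gives the inclusions in (c). For the same reasons, the earlier centers of the lifted round lie in the strict transforms of $\cY$ and of the appropriate supports and divisors. So they form a lifting for the family of systems on $\cY$, which has smaller relative dimension. By induction that family has a complete adapted sequence, of which these liftings are the reductions. The last lifted center is then the reduction of the strict transform of $\cY$.
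\end{proof}

\begin{pro}\label{P:A}
Let $T$ be a variety. Then ($A$) holds on a neighborhood of the fiber at $t$ if and only if there is a complete adapted sequence at $t$. In that case the adapted sequence is the germ of the algorithmic resolution of the total space, with the same values of $\inv$.
\end{pro}

\begin{proof}
Assume either condition. Remove from $W$ the images of those components of centers of the total space which miss the fiber. By Proposition \ref{P:R}, we may then assume that every component of every center meets the fiber. Hence all the maxima in \ref{V:tower} are attained on the fiber.

We use induction on the relative dimension and on the number of rounds. Suppose that the first rounds for the total space form an adapted sequence, equal to the given one if one is given, with the same labels and weights as on the fiber. Since $b=1$, the total space is resolved if and only if the fiber is. If it is not, we show by induction on $j$ that $\iota_j$ is the same for both, that $S_j$ restricts to the set $S_j$ of the fiber, and that the data $(Z_j,G_j)$ over $T$ are admissible choices for the total space.

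Given this for $j$, the same objects pass through a point of the fiber in both settings, so $n_j$ and $S'_j$ correspond. It remains to show that at a point $x\in S'_j$ of the fiber, $N_j$ has the same order on the total space as on the fiber. The first order is at most the second.

If ($A$) holds, let $D$ be the first later center of the total space containing $x$. Until then $(\iota_j,n_j)$ and the data near $x$ do not change. So $N_j$ has constant order $d$ along $D$ near $x$. If $d$ is finite, some element of $N_j$ is a form of degree $d$ in the equations of $D$, with a coefficient which is a unit at $x$. As $D$ is smooth over $T$, this element has order $d$ on the fiber. If instead a complete adapted sequence is given, take its first center containing $x$. At that stage $d_j$ is the order of $N_j$ at $x$ on the fiber, and \ref{V:adapted}(a) shows that the order on the total space is at least $d_j$.

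Thus $\nu_j$ and $S_{j+1}$ correspond. A choice of $g$ and $\partial$ over $T$ is a valid choice for the total space, which completes the induction on $j$. The exponents of $M_\ell$ agree too. So $\cC$ is the V-center of the total space, and (a) holds.

If a support is strictly contained in the V-center, in either setting, then its valuation is $\ell$-new. An $\ell$-chart over $T$ shows that the inclusion holds in both settings. So the round has the same type in both, and in type (II) the subvariety selected in the total space is $\cY$. In type (I) the new valuations have the same weights, and (b) follows from Corollary \ref{C:can} and Lemma \ref{L:val} applied to the total space.

In type (II) we apply induction to the system on $\cY$, once the inclusions in (c) are known. They need proof only under ($A$). If one of them failed, a component of the fiber of $\cY$ would lie in the zero set of a nonzero ideal of that system, and hence in one of its centers. This is impossible for a center which is smooth over $T$ and nowhere dense in $\cY$.
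\end{proof}

We can now state the main result.

\begin{thm}\label{T:main}
Consider a family of systems with $b=1$, for instance a family of basic objects $(W\to T,I,1,E)$, and use the R-algorithm.
\begin{enumerate}
\item If $T$ is smooth, conditions ($A$), ($F$), ($C$) and ($L$) are equivalent. If the resolution of one fiber lifts over every $T_n$, they all hold on a neighborhood of that fiber.
\item If $T$ is the spectrum of an artinian local ring, the resolution of the fiber has at most one lifting over $T$.
\end{enumerate}
\end{thm}

\begin{proof}
Propositions \ref{P:L} and \ref{P:A} give $(L)\Rightarrow(A)$ near each fiber. Proposition \ref{P:A}, applied at every $t$, gives $(A)\Rightarrow(F)$, and we have noted that $(F)\Rightarrow(C)\Rightarrow(L)$. Part (2) is contained in Proposition \ref{P:L}.
\end{proof}

\section{The case of the V-algorithm}\label{S:V}

In this section we use the V-algorithm, for a family of basic objects $(W\to T,I,b,E)$ over a variety $T$. The valuations of \ref{V:val} are still defined, but they are not counted as objects.

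\begin{Def}
{\it Condition ($L^+$).} For every $t$ and $n$ there is a lifting over $T_n$ with two properties. First, $I$ has the same order along each component of each lifted center as on the fiber. Second, each valuation attached to a step of the resolution of the fiber has a lifted chain with $\tv(I)\ge bw_0$, where $I$ denotes the controlled transform after that step.
\end{Def}

\begin{thm}\label{T:V}
For the V-algorithm and any $b$, conditions ($A$), ($F$) and ($L^+$) are equivalent.
\end{thm}

\begin{proof}
Define adapted sequences by (a) and (b) of \ref{V:adapted}, all rounds being of type (I). The members of $O_j$ for $j\ge1$ are divisors, so ($L^+$) supplies the hypotheses of Lemma \ref{L:step}. The proof of Proposition \ref{P:L} then gives a complete adapted sequence.

In Proposition \ref{P:A}, the assumption $b=1$ served only to identify the singular locus of the fiber with the restriction of $\sg(I,b)$. Under ($A$) this is assumed. For a complete adapted sequence, and under ($F$), it holds because each singular point of the fiber lies on a later center, along which $I$ has order at least $b$. So $(L^+)\Rightarrow(A)\Leftrightarrow(F)$.

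Assume ($A$). The resolution of the total space is adapted, so its reductions have the first property. When a valuation is created it has a $0$-chart over $T$, and blowing up coordinate subspaces lifts its chain. The inequality $\tv(I)\ge bw_0$ follows from Lemma \ref{L:val} for the total space.
\end{proof}

\begin{cor}\label{C:two}
For the V-algorithm, $b=1$ and relative dimension at most two, ($L$) is equivalent to ($A$).
\end{cor}

\begin{proof}
We show that ($L$) implies ($L^+$). The centers in the chain of a valuation are closed points of a surface. A center of the algorithm through such a point is the point itself or a curve, and the blowing-up of a lifted curve is an isomorphism. So a lifting determines the beginning of a lifted chain, which we complete in any way. At the end of the lifting the total transform of $I$ is a monomial, so \eqref{E:mono} holds.
\end{proof}

\begin{exa}
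The corollary fails for $b=2$. The fibers of $(x^2+y^5+ty^4,2)$ are all resolved by blowing up the section $x=y=0$ twice. But $\nu_1=5/2$ for $t=0$ and $\nu_1=2$ for $t\ne0$.
\end{exa}

\begin{thm}\label{T:counter}
Let $T=\Spec k[t]$, $W=\Spec k[t,x,y,z]$, $E=\{z=0\}$, $b=1$ and
$$I=(z^5+xy^{11}z+t\,y^7z^3,\ \ y^{18},\ \ xy^5z^3).$$
For the V-algorithm this family satisfies ($L$) but not ($A$). The same is true of its products with affine spaces.
\end{thm}

\begin{proof}
{\it Condition ($A$) fails.} On each fiber $\nu_0=5$, and we may take $Z_1=\{z=0\}$. We describe $J_1$ by the Taylor coefficients in $z$, with exponents divided by the marks, and put in brackets the term present only for $t\ne0$:
$$J_1=(x^{1/4}y^{11/4},\ x^{1/2}y^{5/2},\ y^{18/5},\ [y^{7/2}]).$$
The first center is the origin $P_0$. In the $y$-chart, $J_1=y^2(x^{1/4},y^{3/5},[y^{1/2}])$. So the first center meeting this chart meets it in the origin $P_1$. In the next $y$-chart, $J_1=y^{5/4}(x^{1/4},y^{7/20},[y^{1/4}])$, and the first center meeting it meets it in the origin $P_2$.

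At $P_1$ and $P_2$ we have $\nu_1=1/4$. Also $n_2=1$ at $P_1$ and $n_2=0$ at $P_2$, so $M_2=1$ at $P_2$. There $Z_2=\{z=x=0\}$ and $J_2=(y^{7/5},y^{5/3},[y])$. Thus $\nu_2=7/5$ for $t=0$ and $\nu_2=1$ for $t\ne0$. Under ($F$), the sections $P_i\times T$ would be components of centers and these two numbers would be equal. So ($A$) fails, by Theorem \ref{T:V}.

\smallskip
{\it Condition ($L$) holds.} Over $t\ne0$ the family is trivialized by rescaling the coordinates. So let $A=k[t]/(t^{n+1})$; we lift the resolution of the fiber at $0$. Call a lifted stage \emph{trivial} at a point if near that point it is isomorphic, with its ideal and boundary, to the constant deformation over $A$.

Suppose that a component $C$ of a center lies in the trivial locus. The local constant deformations of $C$ agree on overlaps. Indeed, let $\varphi$ be an automorphism of the constant deformation which reduces to the identity and preserves the ideal and the boundary. The images under $\varphi$ of the constant deformations of $C$ and of the chains satisfy the hypotheses of Lemma \ref{L:step} for a constant tower. So $\varphi$ preserves the constant deformation of $C$. Thus $C$ lifts, and the next stage is trivial over the trivial locus. If $C$ is a stratum, this lifting is the corresponding stratum. It therefore suffices to treat the components which meet the non-trivial locus.

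Lift the $P_i$ as constant sections. Before $P_2$ is blown up, $y^2/x$ is regular off the strict transform of $\{x=0\}$, so there $y^7z^3$ is a multiple of $xy^5z^3$. That strict transform meets the zero set of the proper transform $N_0$ only at the current $P_i$. So the family is trivial away from $P_i$. After $P_2$ is blown up, $N_0$ is a unit along the exceptional divisor in the $z$-chart. We examine the other two charts.

\smallskip
{\it The $y$-chart.} Here $N_0=(z^5+xy^2z+tyz^3,\ y^3,\ xy^2z^3)$, and the boundary is $yz=0$. The zero set of $N_0$ is the stratum $y=z=0$. The first center meeting the chart is this whole line, with $\inv=(1,3,2,1,0,\infty)$. Lift it as a stratum. In one of the new charts $N_0$ is a unit. In the other,
$$N_0=(z^2+xy^2+tyz,\ y^3,\ xy^2z^2),$$
again with boundary $yz=0$. The next center there is the stratum $y=z=0$, with $\inv=(1,2,2,1,0,\infty)$, and we lift it as a stratum. The zero set of $N_0$ then lies in one chart, where $N_0=(z^2+x+tz,\ y)$ and the boundary is $yz=0$. The substitution $x\mapsto x-tz$ makes this trivial.

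\smallskip
{\it The $x$-chart.} Here the boundary is $xyz=0$. The ideal $N_0$ is generated by monomials and by $m_1+m_2+tg$, where
$$m_1=z^5,\qquad m_2=x^2y^5z,\qquad g=xy^3z^3,\qquad g^2=y\,m_1m_2.$$
At each later stage let $B$ be the set over this chart where $(m_1,m_2)$ is not principal. We claim that near $B$ only strata have been blown up, and that the family is trivial off $B$.

Consider first a point with toric coordinates at which $(m_1,m_2)$ is principal, say $m_1\mid m_2$. Then $g=pm_1$ with $p$ regular. Choose a coordinate occurring in $m_1/m_2$ with an exponent $r\ne0$, and multiply it by $(1+tp)^{1/r}$. This automorphism preserves all monomial ideals and carries $(m_1+m_2)$ to $(m_1+m_2+tg)$. So the family is trivial there.

Now let a component $C$ of a center meet $B$. The two-dimensional torus which fixes $m_1/m_2$ acts on the resolution of the fiber, and so preserves $C$. A point of $B$ lies on at least two boundary divisors. Since $m_1/m_2$ is not a unit there, the orbit of the point is dense in the smallest stratum through it. So $C$ contains that stratum and, having normal crossings with the boundary, is itself a stratum. Lift it as such. The transforms of $m_1$ and $m_2$ are distinct monomials whose sum vanishes on $C$, so both vanish on $C$. By the relation $g^2=ym_1m_2$, so does the transform of $g$. Hence the lifted center lies in the zero scheme of the ideal. This proves the claim by induction, and with it ($L$).

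The last assertion holds because the algorithm commutes with smooth morphisms.
\end{proof}

In this example, the valuation of level two attached to $P_2$ gives $z,x,y$ the weights $3/5$, $2/5$, $1$ at the origin of the $y$-chart. The V-algorithm next blows up a line through that point, and so leaves the chain. Rule (II) is designed to prevent this.

\section{Families of ideals and varieties}\label{S:IV}

We return to $b=1$ and the R-algorithm, and drop the assumption that $T$ is smooth.

\begin{thm}\label{T:any}
Let $(W\to T,I,1,E)$ be a family over any scheme $T$ of finite type over $k$, with $V(I)$ proper over $T$. Then ($L$) is equivalent to ($C$). The $T$-sequence in ($C$) is unique on each connected component of $T$, up to empty blowing-ups.
\end{thm}

\begin{proof}
The centers are smooth and proper over $T$, so over a connected component each of them meets all fibers or none. Uniqueness then follows from Proposition \ref{P:L} and Krull's theorem. By descent of closed subschemes, it suffices to construct the sequence over an \'etale neighborhood of each $t\in T$, assuming ($L$).

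Choose a proper surjective morphism $T'\to T$ with $T'$ smooth. The family over $T'$ satisfies ($L$), hence ($F$), by Theorem \ref{T:main}. By Proposition \ref{P:L} there is a complete adapted sequence at $t$. Its pull-back along any fiber over $t$ is the germ of the resolution of the total space over $T'$, by the uniqueness in that proposition.

Suppose that the first $i$ steps of the adapted sequence have been extended over an \'etale neighborhood of $t$, inducing the first $i$ steps of the algorithm on each fiber. Let $\Delta$ be the union of the next centers of the fibers. It is the image of the corresponding centers over $T'$, so it is closed and proper over $T$. Since specializations lift along $T'\to T$, the germ $\mathcal D$ of the next center has support $\Delta$.

After refining the neighborhood, the components of the fiber of $\Delta$ at $t$ lie in distinct connected components of $\Delta$. Take the scheme-theoretic images of the local schemes of $\mathcal D$ at the generic points of that fiber. They are disjoint and supported in $\Delta$. By \eqref{E:flat} and Krull's theorem, their union has the germ $\mathcal D$. By properness, after shrinking $T$ this union has support $\Delta$ and satisfies the conditions of \ref{V:fam} everywhere. It extends the next step.
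\end{proof}

\begin{voi}
{\it Embedded varieties.} Let $X$ be a reduced, equidimensional, nowhere dense closed subscheme of a variety $W$, and apply the R-algorithm to $(W,I(X),1,\emptyset)$. Away from the singular locus of $X$, the algorithm consists of the single blowing-up of $X$. By Proposition \ref{P:R}, the centers therefore lie over the singular locus of $X$ until the strict transform of $X$ is a union of components of a center. At that stage it is smooth and has normal crossings with the exceptional divisor. As in \cite{BEV}, we obtain a functorial embedded resolution.

For a flat family $X\subset W\to T$ with nowhere dense fibers, Theorems \ref{T:main} and \ref{T:any} apply to $I(X)$. Call an infinitesimal deformation equisolvable if the resolution of the ideal of its fiber lifts. This definition has the same form as Wahl's in every dimension, and the lifting is unique. If $T$ is smooth, or if $X$ is proper over $T$, the family has a simultaneous resolution of $I(X)$ which is algorithmic on every fiber exactly when the infinitesimal neighborhoods of all its fibers are equisolvable.
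\end{voi}

\end{document}
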